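\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JB}{\mathrm{JB}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{corollary}[defin]{Corollary}
\newtheorem{claim}[defin]{Claim}

\title{Agreement Implies Accuracy over Many Outcomes:\\ Tight Rates for Substitutable Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frongillo, Neyman, and Waggoner showed that if two Bayesian experts with substitutable signals $\epsilon$-agree about a number in $[0,1]$, then their squared error is $O(\epsilon^{1/3})$. We find the optimal guarantee when the experts forecast a distribution over $n$ outcomes. For the Brier score it is $\Theta(\min\{\sqrt{n\epsilon},\epsilon^{1/3}\})$, so agreement implies accuracy uniformly in the number of outcomes. For KL divergence it is $\Theta(\sqrt{n\epsilon\log(1/n\epsilon)})$ whenever $n\epsilon\le 1/2$, and no uniform guarantee is possible. We also find the optimal rate for squared distance on every unconditional convex body, and for every Bregman divergence on $[0,1]$ that satisfies their approximate triangle inequality. Without that inequality, we show that agreement still implies accuracy, but possibly at an arbitrarily slow rate.
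\end{abstract}

\section{Introduction}\label{sec:intro}

Alice and Bob are Bayesian forecasters who want to know which of $n$ candidates will win an election. They have a common prior and different private information. After talking for a while, they find that their distributions over the winner are nearly the same. How far can these be from the distribution they would reach by pooling everything they know?

Aumann \cite{aum76} and Aaronson \cite{aar05} explain why such conversations end in agreement. In general, though, the consensus may ignore most of what the two experts know. Frongillo, Neyman, and Waggoner \cite{fnw} identified a diminishing-returns condition, \emph{rectangle substitutes}, that rules this out. Their main theorem says that under this condition, experts who $\epsilon$-agree about a quantity in $[0,1]$ are $10\epsilon^{1/3}$-accurate in squared distance, whatever protocol they followed. They extend it to Bregman divergences that satisfy a $c$-approximate triangle inequality, with an exponent that depends on $c$.

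Their results concern a single number, which corresponds to an election with two candidates, and come without lower bounds. They cannot be applied to one candidate at a time, because substitutes for the total score is not a condition on the separate coordinates. We give upper and lower bounds that match up to constant factors, both in $\epsilon$ and in the dimension.

\subsection{Overview of approach and results}

The table shows the worst-case error of experts who $\epsilon$-agree under rectangle substitutes. The constants in the first three rows are absolute, and those in the last depend only on $c$.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Error measure & Bound in \cite{fnw} & This paper\\\hline
Brier score, $n$ outcomes & $O(\epsilon^{1/3})$ for $n=2$ & $\Theta(\min\{\sqrt{n\epsilon},\epsilon^{1/3}\})$\\
Squared distance, ball in $\RR^d$ & $10\epsilon^{1/3}$ for $d=1$ & $\Theta(\min\{\sqrt{d\epsilon},1\})$\\
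KL divergence, $n\epsilon\le\frac12$ & $O(\epsilon^{1/3}\log^{2/3}\frac1\epsilon)$ for $n=2$ & $\Theta\big(\sqrt{n\epsilon\log(1/n\epsilon)}\big)$\\
Bregman divergence on $[0,1]$ & exponent depends on $c$ & $\Theta(h(q))$, where $\epsilon=q\,h(q)$
\end{tabular}
\end{center}
Here $h(q)=G(0)+G(1)-G(q)-G(1-q)$, where $G$ generates the divergence.

Section~\ref{sec:quad} treats squared distance. Our first result is that \textbf{for the Brier score, the exponent $1/3$ holds for any number of outcomes, and is the best exponent that does.} This is a feature of the simplex. On the Euclidean ball there is no dimension-free guarantee, and Theorem~\ref{thm:body} gives the rate for every unconditional convex body.

As in \cite{fnw}, we partition the space of beliefs and apply substitutes to each cell. Our partition is random and has cubical cells, and we pay only for the \emph{square} of the probability that it separates two beliefs. For the lower bounds, the signals are vertices of a hypercube that usually coincide, and the experts' error comes from not knowing whether they do. The difficulty is to satisfy substitutes exactly on every rectangle, which we achieve with a heavy-tailed random walk.

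Section~\ref{sec:bregman} treats other divergences. Our second result is \textbf{the optimal rate for KL divergence throughout the range in which the error can be guaranteed to be small.} Here we also apply substitutes to rectangles on which the experts disagree, which avoids a loss logarithmic in $n$. Our third result is \textbf{the optimal rate for every divergence covered by \cite{fnw}}. The constant $c$ turns out not to affect the exponent.

Two cases are not settled. For KL divergence with $n\epsilon>1/2$, we show only that the worst-case error is between $\Omega(1)$ and $O(\log(1+n\epsilon))$. For an arbitrary divergence in dimension two or more, we show only that it tends to zero with $\epsilon$.

\subsection{Related Work}

The closest work is \cite{fnw}, which also appears as \cite[Chapter 8]{ney24}. From it we take the model and the idea of applying substitutes to the signals for which Alice's expectation lies in a small set. The substitutes condition builds on Chen and Waggoner \cite{cw16}.

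Kong and Schoenebeck \cite{ks23} prove that consensus aggregates information when signals are conditionally independent, with an information-theoretic notion of agreement. Collina et al.\ \cite{col25} design tractable protocols that aggregate information under a weak learning condition, including for high-dimensional outcomes. Bedaywi et al.\ \cite{bed26} design efficient protocols for games of low communication complexity. Our question is different: we ask what closeness of the two forecasts guarantees by itself, under rectangle substitutes and for an arbitrary protocol.

The random partition in Lemma~\ref{lem:round} is not new. It is a nonperiodic form of the ``spherical cubes'' rounding scheme of Kindler, O'Donnell, Rao, and Wigderson \cite{korw08}, which rests on correlated sampling \cite{kt02,hol07}. We include a proof for completeness.

\section{Preliminaries}\label{sec:prelims}

\subsection{Information Structures}

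Let $K\subseteq\RR^d$ be compact and convex, and let $G:K\to\RR$ be continuous and strictly convex. An \emph{information structure} is a joint distribution of Alice's signal $\sigma$, Bob's signal $\tau$, and a random variable $Y\in K$. We write
\[f=\EE[Y\mid\sigma,\tau],\qquad a=\EE[Y\mid\sigma],\qquad b=\EE[Y\mid\tau].\]
To model $n$ outcomes, take $K$ to be the probability simplex $\Delta_n\subseteq\RR^n$. Everything below depends on $Y$ only through $f$, so in this case $Y$ may be taken to be the indicator vector of an outcome. The Brier score corresponds to $G(x)=|x|^2$, where $|\cdot|$ is the Euclidean norm, and KL divergence to $G(x)=\sum_i x_i\log x_i$. Logarithms are natural.

\subsection{Agreement Protocols}

A \emph{rectangle} is an event $\{\sigma\in S,\tau\in T\}$ with $S,T$ measurable. The transcripts of a deterministic protocol partition the probability space into rectangles. We assume that there are countably many transcripts, as is the case when they are finite bit strings. An expert's final expectation is the mean of $Y$ given their signal and the transcript.

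Following \cite{fnw}, the experts \emph{$\epsilon$-agree} if the Jensen--Bregman divergence
\[\JB(x,y)=\tfrac12G(x)+\tfrac12G(y)-G\big(\tfrac{x+y}2\big)\]
between their final expectations has mean at most $\epsilon$. For squared distance, $\JB(x,y)=\frac14|x-y|^2$.

\subsection{Accuracy and Informational Substitutes}

The \emph{error} of an expert with final expectation $z$ is $\EE[G(f)-G(z)]$. This equals the expected Bregman divergence $\EE[D_G(f\parallel z)]$, which is the accuracy measure of \cite{fnw}. For an event $E$ determined by the signals and a random variable $Z$, define
\[W(E\mid Z)=\EE\big[\one_E\,\big(G(f)-G(\EE[f\mid Z,E])\big)\big].\]
We write $W(E)$ when $Z$ is constant, and set $W=0$ on null events. Before any communication, Bob's error is $W(\Omega\mid\tau)$, where $\Omega$ is the sure event.

\begin{defin}[\cite{fnw}]
An information structure satisfies \emph{rectangle substitutes} if, for every rectangle $R$,
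\begin{equation}\label{eq:subs}
W(R\mid\sigma)+W(R\mid\tau)\le W(R).
\end{equation}
\end{defin}

That is, on $R$ the value of learning $\sigma$ after $\tau$, namely $W(R\mid\tau)$, is at most the value $W(R)-W(R\mid\sigma)$ of learning $\sigma$ first. Equality holds if $R$ has only one row or only one column.

\begin{defin}
$A(\epsilon)$ is the supremum of either expert's error, over all information structures that satisfy rectangle substitutes and all protocols that cause the experts to $\epsilon$-agree.
\end{defin}

The function $A$ is nondecreasing. It depends on $K$ and $G$, which will be clear from context.

\subsection{Jensen Gaps}

The \emph{Jensen gap} of a random variable $X\in K$ is $\EE[G(X)]-G(\EE X)$. For $C\subseteq K$, let $\gap(C)$ be the supremum of the Jensen gaps of random variables with values in $C$. We use the standard fact that the mean minimizes expected Bregman divergence \cite{ban05}, so that $W(E\mid Z)\le\EE[\one_ED_G(f\parallel z)]$ for any function $z$ of $Z$.

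\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $E_1,E_2,\dots$ are disjoint subsets of $E$, then $\sum_jW(E_j\mid Z)\le W(E\mid Z)$. Equality holds if they cover $E$ and lie in disjoint events determined by $Z$.
\item Under rectangle substitutes, $W(a\in C\mid\tau)\le\PP[a\in C]\gap(C)$ for every measurable $C\subseteq K$.
\item The value of $A(\epsilon)$ is unchanged if we allow no communication and consider only Bob's error.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality in (i) is Jensen's, and the equality case is immediate from the definition. For (ii), take $R=\{a\in C\}$ in \eqref{eq:subs}. Then $W(R)-W(R\mid\sigma)$ is $\PP[R]$ times the Jensen gap of $a$ conditioned on $R$.

For (iii), append the transcript to both signals. A rectangle $R$ of the new structure is a disjoint union of rectangles $R_j$ of the old one, one for each transcript. For $R$, the left side of \eqref{eq:subs} is the sum of the left sides for the $R_j$, so it is at most $\sum_jW(R_j)\le W(R)$. Thus the new structure satisfies rectangle substitutes, and its initial expectations are the old final ones. The roles of Alice and Bob are symmetric.
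\end{proof}

From now on we therefore assume that $\EE[\JB(a,b)]\le\epsilon$ and bound $W(\Omega\mid\tau)$.

\section{Results for Squared Distance}\label{sec:quad}

Throughout this section $G(x)=|x|^2$.

\subsection{Agreement Implies Accuracy in Every Dimension}

\begin{theorem}\label{thm:brier}
Let $K=\Delta_n$. For all $n\ge2$ and $0<\epsilon\le1$,
\[\tfrac1{1600}\min\{\sqrt{n\epsilon},\ \epsilon^{1/3}\}\ \le\ A(\epsilon)\ \le\ \min\{36\sqrt{n\epsilon},\ 21\epsilon^{1/3}\}.\]
\end{theorem}

For other domains, the relevant quantity is the largest squared diameter of the part of $K$ inside a cube of side $t$:
\[w(t)=\max\{|x-x'|^2:\ x,x'\in K,\ \|x-x'\|_\infty\le t\}.\]
Call $K$ \emph{unconditional} if it is invariant under changing the sign of any coordinate.

\begin{theorem}\label{thm:body}
Let $K$ be unconditional with diameter $1$. For all $0<t\le1$,
\[\tfrac1{6400}\,w(t)\ \le\ A\big(t^2w(t)\big)\ \le\ 159\,w(t).\]
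\end{theorem}

As $t$ ranges over $(0,1]$, so does $t^2w(t)$. Hence the theorem determines $A(\epsilon)$ for every $\epsilon\le 1$. For example, the $\ell_p$ ball of radius $\frac12$ with $1\le p\le2$ has $w(t)=\Theta(\min\{dt^2,t^{2-p}\})$, which gives the following.

\begin{corollary}
For this ball, $A(\epsilon)=\Theta(\min\{\sqrt{d\epsilon},\ \epsilon^{(2-p)/(4-p)}\})$. In particular, on the Euclidean ball, experts can $\frac1d$-agree and have error $\Omega(1)$.
\end{corollary}

Both upper bounds follow from one lemma.

\begin{lemma}\label{lem:upper}
For every $K$ and $t>0$, we have $A(\epsilon)\le w(t)+16\pi^2(\diam K)^2\epsilon/t^2$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:brier} and~\ref{thm:body}]
For Theorem~\ref{thm:body}, note that $1+16\pi^2<159$. On the simplex, $(\diam K)^2=2$ and $w(t)\le\min\{nt^2,2t\}$, because $|x-x'|^2\le\|x-x'\|_\infty\|x-x'\|_1$. Take $t^4=32\pi^2\epsilon/n$ for the first bound and $t^3=32\pi^2\epsilon$ for the second.
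\end{proof}

To prove Lemma~\ref{lem:upper} we use the following partition, constructed in Appendix~\ref{appx:quad}.

\begin{lemma}[cf.\ \cite{korw08}]\label{lem:round}
Let $t>0$. Every bounded subset of $\RR^d$ has a random partition into countably many cells, each contained in an axis-parallel cube of side $t$, such that any two points $x,x'$ lie in different cells with probability $s(x,x')\le2\pi|x-x'|/t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $(a',f')$ be a conditionally independent copy of $(a,f)$ given $\tau$. Bob's error is $\frac12\EE|f-f'|^2$. For a cell $C$ of the partition, $\gap(C)\le w(t)/2$. By Proposition~\ref{prop:basic}(ii),
\[\tfrac12\EE\big[\one_{a,a'\in C}|f-f'|^2\big]\le\tfrac12\EE\left[\frac{\one_{a,a'\in C}|f-f'|^2}{\PP[a\in C\mid\tau]}\right]=W(a\in C\mid\tau)\le\tfrac12\PP[a\in C]\,w(t).\]
Sum over the cells and average over the partition. With $s=s(a,a')$, this gives $\EE[(1-s)|f-f'|^2]\le w(t)$. Since $1\le2(1-s)+s^2$,
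\[\tfrac12\EE|f-f'|^2\le w(t)+\tfrac12(\diam K)^2\,\EE[s^2].\]
Finally, $\EE[s^2]\le4\pi^2\EE|a-a'|^2/t^2$, and $\EE|a-a'|^2=2\EE|a-\EE[a\mid\tau]|^2\le2\EE|a-b|^2\le8\epsilon$.
\end{proof}

\subsection{Matching Lower Bounds}

The next lemma turns any box in $K$ into a lower bound.

\begin{lemma}\label{lem:box}
Let $x_0,y\in K$, and let $z_1,\dots,z_m$ be nonzero vectors orthogonal to each other and to $y-x_0$. Suppose that $x_v:=x_0+\sum_iv_iz_i\in K$ for all $v\in\{-1,1\}^m$. Put $w_0=\sum_i|z_i|^2$ and $\ell^2=|y-x_0|^2+w_0$. Then
\[A\left(\frac{w_0\max_i|z_i|^2}{80\,\ell^2}\right)\ge\frac{w_0}{400}.\]
\end{lemma}

In the construction, both signals are vertices $v$ of the box. Usually they are equal and $Y=x_v$. With probability about $w_0/\ell^2$ they differ, typically in one coordinate, and then $Y=y$. The experts cannot tell which case has occurred, so their error is about $w_0$. They disagree only in the second case, and then typically only by an edge of the box. Substitutes holds because a set of vertices that contains many edges has large variance. The proof is in Appendix~\ref{appx:quad}.

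In the one-dimensional cases below we use the lower bound of Theorem~\ref{thm:scalar}, whose proof is independent of this section.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:brier}]
For $n=2$, Theorem~\ref{thm:scalar} with $h(q)=4q(1-q)$ and $q=\sqrt\epsilon/2$ gives $A(\epsilon)\ge\sqrt\epsilon/24$. For $n\ge3$, let
\[m=\min\big\{\lfloor(n-1)/2\rfloor,\lfloor\epsilon^{-1/3}\rfloor\big\}\ge\tfrac14\min\{n,\epsilon^{-1/3}\},\qquad\gamma=(m^3\epsilon)^{1/4}\le1.\]
Name $2m+1$ of the outcomes $0$ and $(i,\pm)$ for $i\le m$. Let $y=e_0$, let $x_0$ be uniform on the outcomes $(i,\pm)$, and let $z_i=\frac\gamma{2m}(e_{i,+}-e_{i,-})$. Then $|z_i|^2=\gamma^2/(2m^2)$, $w_0=\gamma^2/(2m)$, and $\ell\ge1$. Lemma~\ref{lem:box} gives $A(\epsilon)\ge\gamma^2/(800m)=\sqrt{m\epsilon}/800$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:body}]
Write $w=w(t)$. Since $K-K=2K$, there are $u,y^*\in K$ with $\|u\|_\infty\le t/2$, $|u|^2=w/4$, and $|y^*|=1/2$.

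Suppose first that $u_i^2\le|u|^2/2$ for all $i$. Then the coordinates can be split greedily into two sets that each carry at least a quarter of $|u|^2$. One of the sets carries at least half of $|y^*|^2$. Let $y$ be the restriction of $y^*$ to that set, let $x_0=0$, and use the nonzero vectors $z_i=u_ie_i$ for $i$ in the other set. All the points in Lemma~\ref{lem:box} lie in $K$, since $K$ is convex and unconditional. We have $w/16\le w_0\le w/4$, $|z_i|\le t/2$, and $\ell^2\ge1/8$. Hence $A(t^2w)\ge w/6400$.

Otherwise $w/8<u_i^2\le t^2/4$ for some $i$, so $w<2t^2$. Also $w\ge t^2$, as the points $\pm ty^*$ show. Apply Theorem~\ref{thm:scalar} on the segment $[-y^*,y^*]$, where $h(q)=2q(1-q)$, with $q=t^2/2$. Since $qh(q)\le t^2w$, we get $A(t^2w)\ge t^2/48\ge w/96$.
\end{proof}

\section{Results for Other Divergence Measures}\label{sec:bregman}

\subsection{KL Divergence}

\begin{theorem}\label{thm:kl}
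Let $K=\Delta_n$ with $n\ge2$, and let $G(x)=\sum_ix_i\log x_i$. If $0<n\epsilon\le\frac12$, then
\[A(\epsilon)=\Theta\left(\sqrt{n\epsilon\log\frac1{n\epsilon}}\right).\]
If $n\epsilon>\frac12$, then $\Omega(1)\le A(\epsilon)\le O(\log(1+n\epsilon))$. All the implied constants are absolute.
\end{theorem}

Thus agreement forces the error to vanish exactly when $\epsilon=o(1/n)$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:klupper}
For every $0<q\le\frac12$, we have $A(\epsilon)=O\big(\log(1+n\epsilon/q)+q\log(1/q)\big)$.
\end{lemma}

\begin{lemma}\label{lem:kllower}
For every $0<q\le\frac1{160}$, we have $A\big(128q^2\log(1/q)/n\big)\ge\frac1{12}q\log(1/q)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
Suppose that $\eta:=n\epsilon\le\frac12$. Let $q=c_0\sqrt{\eta/\log(1/\eta)}$ for a small absolute constant $c_0$. Then $q\le\frac1{160}$, $\log(1/q)=\Theta(\log(1/\eta))$, and $128q^2\log(1/q)\le\eta$. Both $\eta/q$ and $q\log(1/q)$ are $\Theta(\sqrt{\eta\log(1/\eta)})$, so the two lemmas give the first claim. For the second, use monotonicity of $A$ and Lemma~\ref{lem:klupper} with $q=\frac12$.
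\end{proof}

We prove the lemmas in Appendix~\ref{appx:bregman}. The lower bound uses the same construction as Lemma~\ref{lem:box}. For the upper bound, we round the coordinatewise square roots of the forecasts. This handles the event that $a$ and $b$ are close. The remaining event has probability at most $q$, and the trivial bound on its contribution is $q\log n$. To do better, we cover it by random rectangles of small probability. Conditioning on a rectangle of probability $p$ can inflate a forecast only by a factor of about $1/p$, and substitutes converts this into a bound of order $p\log(1/p)$ on the error there.

\subsection{Bregman Divergences on the Unit Interval}

Let $K=[0,1]$. As in \cite{fnw}, $\JB$ satisfies the \emph{$c$-approximate triangle inequality} if
\[\JB(x,z)+\JB(z,y)\ge c\,\JB(x,y)\qquad\text{for all }x,y,z\in[0,1].\]
Necessarily $c\le1$. Recall that $h(q)=G(0)+G(1)-G(q)-G(1-q)$.

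\begin{theorem}\label{thm:scalar}
Let $0<q\le\frac12$. For every $G$, we have $A(q\,h(q))\ge h(q)/24$. If $\JB$ satisfies the $c$-approximate triangle inequality, then also $A(q\,h(q))\le20\,h(q)/c^2$.
\end{theorem}

As $q$ increases to $\frac12$, the quantity $qh(q)$ increases from $0$ to $\JB(0,1)$, the largest possible disagreement. So the theorem covers every $\epsilon$. In \cite[Section 4.4]{fnw}, the hypothesis $G(0)-G(x),\,G(1)-G(1-x)\le O(x^r)$ yields error $O(\epsilon^{r/(r+1-\log_2c)})$. Theorem~\ref{thm:scalar} improves this to $O(\epsilon^{r/(r+1)})$, which is optimal whenever $h(q)=\Theta(q^r)$.

\begin{proof}
Let $H(x)=(1-x)G(0)+xG(1)-G(x)$, so that $h(x)=H(x)+H(1-x)$. Both functions are concave and vanish at $0$ and $1$, and $h$ increases on $[0,\frac12]$. We use two elementary facts.
\begin{enumerate}[label=(\alph*)]
\item The Jensen gap of a two-point distribution with fixed weights does not decrease when either point moves away from the other, since the slopes of $G$ increase. In particular, with weights $p$ and $1-p$ it is at most $h(p)$.
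\item $\gap([x,y])\le2\JB(x,y)$. Indeed, the gap is at most the largest height of the chord above the graph of $G$. This height is a nonnegative concave function on $[x,y]$, so it is at most twice its value at the midpoint.
\end{enumerate}

\emph{Upper bound.} Let $\beta=h(q)$. Going from left to right, divide $[0,1]$ into intervals $I_1,\dots,I_N$ whose endpoints have $\JB=\beta$, except that the last may have less. Let $C_k=I_{k-1}\cup I_k\cup I_{k+1}$, omitting intervals that do not exist. By (b) and two uses of the approximate triangle inequality, $\gap(C_k)\le6\beta/c^2$.

Let $B$ be the event that $a$ and $b$ lie in intervals that are neither equal nor adjacent. On $B$ we have $\JB(a,b)\ge\beta$ by (a), so $\PP[B]\le q$. By Proposition~\ref{prop:basic},
\begin{equation}\label{eq:cover}
W(B^c\mid\tau)=\sum_kW(a\in C_k,\,b\in I_k\mid\tau)\le\sum_k\PP[a\in C_k]\gap(C_k)\le18\beta/c^2.
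\end{equation}
By (b) and concavity, $W(B\mid\tau)\le2q\,\JB(0,1)=q\,h(\frac12)\le\beta/2$. The rest of Bob's error is
\[W(\Omega\mid\tau)-W(B^c\mid\tau)-W(B\mid\tau)=\EE\big[G(\EE[f\mid\tau,\one_B])-G(b)\big].\]
By (a) and concavity, this is at most $\EE[h(\PP[B\mid\tau])]\le h(\PP[B])\le\beta$. The three parts sum to at most $20\beta/c^2$.

\emph{Lower bound.} By reflection, assume that $H(q)\ge h(q)/2$. Choose $p\in(0,q)$ with $H(p)=H(q)/6$. Since $H(q)\le2H(\frac12)$, we have $H(\frac12)\ge3H(p)$, and so
\[\JB(p,1)=H\big(\tfrac{1+p}2\big)-\tfrac12H(p)\ge\tfrac12H(\tfrac12)-\tfrac12H(p)\ge H(p).\]
Hence there is $z\in[0,1]$ such that $z'=p+(1-p)z$ satisfies $\JB(p,z')=H(p)$.

Let $\sigma$ and $\tau$ be uniform bits that differ with probability $p$. Let $Y=0$ if both are $0$, $Y=z$ if both are $1$, and $Y=1$ otherwise. An expert's expectation is $p$ on signal $0$ and $z'$ on signal $1$. Bob's conditional error is $H(p)$ when $\tau=0$, and by (a) at most $H(p)$ when $\tau=1$. Therefore
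\[H(p)/2\le W(\Omega\mid\tau)\le H(p)=\JB(p,z')=W(\Omega)-W(\Omega\mid\sigma).\]
This verifies \eqref{eq:subs} for $\Omega$, and every other rectangle has only one row or column. The disagreement is $pH(p)\le qh(q)$, and the error is at least $H(p)/2\ge h(q)/24$.
\end{proof}

\subsection{Dropping the Approximate Triangle Inequality}

The approximate triangle inequality is not needed for agreement to imply accuracy. However, it cannot be removed from the quantitative bound.

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every compact convex $K\subseteq\RR^d$ and every continuous, strictly convex $G$ on $K$, we have $A(\epsilon)\to0$ as $\epsilon\to0$.
\item Let $r(\epsilon)\to0$ as $\epsilon\to0$. There is a continuously differentiable, strictly convex $G$ on $[0,1]$ such that $A(\epsilon)\ge r(\epsilon)$ for all sufficiently small $\epsilon>0$.
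\end{enumerate}
\end{theorem}

The function in (ii) has $h(q)=\Theta(q)$, for which the formula of Theorem~\ref{thm:scalar} would give $\sqrt\epsilon$. The proof is in Appendix~\ref{appx:bregman}.

\section{Connections to Markets}\label{sec:markets}

In a prediction market run by a proper scoring rule, suppose that the price equals Bob's expectation. His error is then the expected profit available to a trader who knows both signals. Our results bound this profit in terms of the disagreement between two truthful traders with substitutable signals. With the quadratic rule, one level of agreement suffices however many securities are traded. With the logarithmic rule, the disagreement must be small compared with $1/n$. These statements use the substitutes condition for the rule in question, and they do not address incentives to trade truthfully.

Two questions remain. Is the bound $O(\log(1+n\epsilon))$ in Theorem~\ref{thm:kl} attained when $n\epsilon$ is large? And does an analogue of Theorem~\ref{thm:scalar} hold in each fixed dimension for every divergence that satisfies the approximate triangle inequality?

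\appendix
\section{Details Omitted From Section~\ref{sec:quad}}\label{appx:quad}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\psi(z)=\prod_i\sqrt{2/t}\cos(\pi z_i/t)$ on $[-t/2,t/2]^d$, and let $\psi=0$ elsewhere. Then $\psi$ is Lipschitz and $\|\psi\|_2=1$. Its partial derivatives are orthogonal in $L^2$ and each has norm $\pi/t$. So the translates $\psi_x=\psi(\cdot-x)$ satisfy $\|\psi_x-\psi_{x'}\|_2\le\pi|x-x'|/t$. By Cauchy--Schwarz, $\|\psi_x^2-\psi_{x'}^2\|_1\le2\pi|x-x'|/t$.

The sets $\Gamma_x=\{(z,u):0<u<\psi_x(z)^2\}$ are open, have volume $1$, and lie in a common box in $\RR^{d+1}$. Draw an infinite sequence of independent uniform points from this box. The sequence is almost surely dense. Assign each $x$ to the first point that lies in $\Gamma_x$. All points assigned to $(z,u)$ lie in the cube of side $t$ centered at $z$. Two points $x,x'$ are separated exactly when the first sample in $\Gamma_x\cup\Gamma_{x'}$ lies in the symmetric difference. This has probability at most the volume of the symmetric difference, which is $\|\psi_x^2-\psi_{x'}^2\|_1$.
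\end{proof}

\paragraph{The hypercube structure.}
We describe the construction for a general $G$, since we use it again for KL divergence. Fix $0<q\le\frac1{160}$, a probability vector $(\lambda_1,\dots,\lambda_m)$, and points $y\in K$ and $x_v\in K$ for $v\in\{-1,1\}^m$. Let $Q$ be the transition matrix of the walk on $\{-1,1\}^m$ that flips coordinate $i$ with probability $\lambda_i$. Define
\[k(u,v)=q\sum_{j\ge1}j^{-3}Q^j(u,v)\quad\text{for }u\ne v,\qquad k(v,v)=0.\]
Then $k$ is symmetric, and all its rows have the same sum $\rho\in[q,2q]$. Moreover,
\begin{align}
\sum_{v:\,v_i\ne u_i}k(u,v)&\le2q\lambda_i,\label{eq:flip}\\
\sum_vk(u,v)\,k(v,u')&\le20q\,k(u,u')\qquad\text{for }u\ne u'.\label{eq:conv}
\end{align}
Inequality \eqref{eq:flip} holds because $j$ steps change coordinate $i$ with probability at most $j\lambda_i$. Inequality \eqref{eq:conv} holds because $\sum_{j=1}^{l-1}j^{-3}(l-j)^{-3}\le2(2/l)^3\zeta(3)\le20\,l^{-3}$.

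Give the signal pair $(v,v)$ weight $1$ and set $Y=x_v$ there. Give $(u,v)$ with $u\ne v$ weight $k(u,v)$ and set $Y=y$ there. Normalize the weights to a probability distribution. An expert with signal $v$ has expectation $\bar x_v=(x_v+\rho y)/(1+\rho)$. For $x\in K$ and $r\ge0$, put
\[\Phi(x,r)=(1+r)\,G\left(\frac{x+ry}{1+r}\right)-rG(y).\]

\begin{claim}\label{claim:cube}
Suppose that $F(r):=G(x_v)-\Phi(x_v,r)$ does not depend on $v$, and is concave and twice continuously differentiable on $[0,\frac14]$. Suppose also that:
\begin{enumerate}[label=(\arabic*)]
\item $\max|F''|\le\frac1{20q}\min F'$ on $[0,\frac14]$;
\item for every $\theta\in[0,\frac14]$ and every nonempty $U\subseteq\{-1,1\}^m$, if $v$ is uniform on $U$, then
\[\EE[G(x_v)]-\Phi(\EE x_v,\theta)\ge F(\theta)+4qF'(0)\sum_i\lambda_i\Var(v_i);\]
\item $\JB(\bar x_u,\bar x_v)\le\kappa\cdot\#\{i:u_i\ne v_i\}$ for all $u,v$.
\end{enumerate}
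Then the hypercube structure satisfies rectangle substitutes, and $A(2q\kappa)\ge F(q)/2$.
\end{claim}

\begin{proof}
Bob's error is $F(\rho)/(1+\rho)\ge F(q)/2$. By (3) and \eqref{eq:flip}, the disagreement is at most $2q\kappa$. It remains to check \eqref{eq:subs}, for which we may use the unnormalized weights.

Fix a rectangle $S\times T$ and let $U=S\cap T$. If $U$ is empty, then $f$ is constant on the rectangle and there is nothing to prove. Otherwise, for $v\in U$ put
\[r_v=\sum_{u\in T\setminus U}k(v,u),\qquad c_v=\sum_{u\in S\setminus U}k(u,v),\qquad g_v=\sum_{u\in U}k(u,v).\]
On rows and columns outside $U$, $f$ is constant. So the left side of \eqref{eq:subs} is
\begin{equation}\label{eq:lhs}
\sum_{v\in U}\big(F(r_v+g_v)+F(c_v+g_v)\big)\le\sum_{v\in U}\big(F(r_v)+F(c_v)\big)+2F'(0)\sum_{v\in U}g_v.
\end{equation}

Let $\theta_v=r_v+c_v+r_vc_v/(20q)\le5q\le\frac14$. Since $F(0)=0$, condition (1) gives
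\[F(r_v)+F(c_v)-F(r_v+c_v)\le r_vc_v\max|F''|\le F(\theta_v)-F(r_v+c_v).\]
By concavity, the first sum on the right of \eqref{eq:lhs} is at most $|U|F(\theta)$, where $\theta$ is the average of the $\theta_v$.

For the second sum, let $p_i\le\frac12$ be the fraction of $U$ that takes the less common value in coordinate $i$. Then $\Var(v_i)=4p_i(1-p_i)\ge2p_i$. Every pair of distinct vertices differs in some coordinate $i$, and one of the two takes the less common value there. So by \eqref{eq:flip},
\[\sum_{v\in U}g_v\le\sum_i2p_i|U|\cdot2q\lambda_i\le2q|U|\sum_i\lambda_i\Var(v_i).\]
By (2), the left side of \eqref{eq:subs} is therefore at most $|U|\big(\EE[G(x_v)]-\Phi(\EE x_v,\theta)\big)$.

This last quantity is the weighted Jensen gap of the diagonal cells of $S\times T$ together with weight $|U|\theta$ at the point $y$. The rectangle has at least this much weight at $y$. Indeed, $U\times(T\setminus U)$ has weight $\sum_vr_v$ and $(S\setminus U)\times U$ has weight $\sum_vc_v$. By \eqref{eq:conv}, $(S\setminus U)\times(T\setminus U)$ has weight at least $\sum_vr_vc_v/(20q)$. Adding weight cannot decrease a weighted Jensen gap, as in Proposition~\ref{prop:basic}(i). This proves \eqref{eq:subs}.
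\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Take $\lambda_i=|z_i|^2/w_0$ and $q=w_0/(160\ell^2)$. Since $|y-x_v|=\ell$ for every $v$, we have $F(r)=\ell^2r/(1+r)$. On $[0,\frac14]$ we have $|F''|\le2\ell^2$ and $F'\ge\ell^2/2$. As $1/(20q)\ge8$, condition (1) of Claim~\ref{claim:cube} holds.

For (2), let $V=\EE|x_v-\EE x_v|^2=w_0\sum_i\lambda_i\Var(v_i)$. Then $|y-\EE x_v|^2=\ell^2-V$, so the left side of (2) is
\[V+\frac\theta{1+\theta}(\ell^2-V)\ge F(\theta)+V/2.\]
The right side is $F(\theta)+V/40$. Condition (3) holds with $\kappa=\max_i|z_i|^2$. Finally, $F(q)/2=w_0/(320(1+q))\ge w_0/400$.
\end{proof}

\section{Details Omitted From Section~\ref{sec:bregman}}\label{appx:bregman}

Let $\varphi(z)=\frac{1+z}2\log(1+z)+\frac{1-z}2\log(1-z)$ on $[-1,1]$. We have $\varphi''(z)=1/(1-z^2)\ge1$ and $z^2/2\le\varphi(z)\le z^2$.

\begin{proof}[Proof of Lemma~\ref{lem:kllower}]
For $n=2$, the function $h$ is twice the binary entropy, so $2q\log(1/q)\le h(q)\le4q\log(1/q)$. The lemma then follows from Theorem~\ref{thm:scalar}.

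For $n\ge3$, let $m=\lfloor(n-1)/2\rfloor\ge n/4$ and use outcomes $0$ and $(i,\pm)$ for $i\le m$. Put
\[\alpha=40q\le\tfrac14,\qquad\gamma^2=16q\log(1/\alpha)<1,\qquad\lambda_i=1/m.\]
Let $\xi_v$ give probability $(1\pm\gamma v_i)/(2m)$ to $(i,\pm)$. We apply Claim~\ref{claim:cube} with $y=e_0$ and $x_v=\alpha e_0+(1-\alpha)\xi_v$.

If $\xi$ is a distribution with no mass on outcome $0$, then
\begin{equation}\label{eq:split}
G(pe_0+(1-p)\xi)=p\log p+(1-p)\log(1-p)+(1-p)G(\xi).
\end{equation}
It follows that $F(r)=\alpha\log\alpha-(\alpha+r)\log(\alpha+r)+(1+r)\log(1+r)$. On $[0,\frac14]$ we have $F'(r)=\log\frac{1+r}{\alpha+r}\ge\log\frac52>\frac12$ and $-1/\alpha\le F''\le0$. This gives (1).

Next, $G(\xi_v)=\frac1m\sum_i\varphi(\gamma v_i)-\log(2m)$, and the same formula holds for $\EE\xi_v$ with $\EE v_i$ in place of $v_i$. By \eqref{eq:split} and $\varphi''\ge1$, the left side of (2) is
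\[F(\theta)+(1-\alpha)\big(\EE[G(\xi_v)]-G(\EE\xi_v)\big)\ge F(\theta)+\frac{3\gamma^2}8\sum_i\lambda_i\Var(v_i).\]
Since $3\gamma^2/8=6qF'(0)$, condition (2) holds. By \eqref{eq:split} again, $\JB(\bar x_u,\bar x_v)\le\JB(\xi_u,\xi_v)$, and each coordinate in which $u$ and $v$ differ contributes $\varphi(\gamma)/m$ to the latter. So (3) holds with $\kappa=\gamma^2/m$.

Finally, $2q\kappa\le128q^2\log(1/q)/n$, and $F(q)/2\ge qF'(q)/2\ge\frac q2\log\frac1{41q}\ge\frac q8\log\frac1q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:klupper}]
Take square roots of vectors coordinatewise. Then
\[\JB(a,b)=\sum_i\frac{a_i+b_i}2\,\varphi\left(\frac{a_i-b_i}{a_i+b_i}\right)\ge\sum_i\frac{(a_i-b_i)^2}{4(a_i+b_i)}\ge\frac14\big|\sqrt a-\sqrt b\big|^2.\]
For $j\ge0$, put
\[q_j=4^{-j}q,\qquad t_j^2=1024\pi^2\epsilon/q_j,\qquad M_j=2(1+nt_j^2).\]
Let $\cP_j$ be the random partition of $\Delta_n$ obtained by applying Lemma~\ref{lem:round} with side $t_j$ to the points $\sqrt x$. All partitions are drawn independently of the signals and of each other. Let $s_j$ be the probability that $\cP_j$ separates $a$ and $b$, viewed as a function of $(a,b)$. Then $\EE[s_j^2]\le16\pi^2\epsilon/t_j^2=q_j/64$.

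Let $Z$ be the least $j$ with $s_j\le\frac14$. It exists because $t_j\to\infty$. For $j\ge1$, Markov's inequality gives $\PP[Z=j]\le16\,\EE[s_{j-1}^2]\le q_j$. By the chain rule for mutual information, with $Y$ viewed as an outcome,
\begin{equation}\label{eq:chain}
W(\Omega\mid\tau)=I(Y;Z\mid\tau)+W(Z=0\mid\tau)+\sum_{j\ge1}W(Z=j\mid\tau).
\end{equation}
The first term is at most the entropy of $Z$, which is at most $\sum_{j\ge1}q_j(1+\log(1/q_j))=O(q\log(1/q))$.

For the other terms, associate to each cell $C$ of $\cP_j$ the positive vector $\nu$ with $\sqrt{\nu_i}=t_j+\inf_{x\in C}\sqrt{x_i}$. Every $x\in C$ satisfies
\begin{equation}\label{eq:envelope}
0\le\sqrt{\nu_i}-\sqrt{x_i}\le t_j,\qquad\text{and hence}\qquad x_i\le\nu_i\le2(x_i+t_j^2),\qquad\|\nu\|_1\le M_j.
\end{equation}

\paragraph{The term $Z=0$.}
Let $D(x\parallel z)=x\log(x/z)-x+z$ be the Bregman divergence of the scalar function $x\log x$, with $D(0\parallel0)=0$ and $D(x\parallel0)=\infty$ for $x>0$. If $x=r^2z$ with $0\le r\le1$, then $\log r\le r-1$ gives
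\[D(x\parallel z)\le z(1-r)^2(1+2r)\le3(\sqrt z-\sqrt x)^2.\]
Let $C$ be a cell of $\cP_0$. Comparing each coordinate with $\nu_i$ gives $\gap(C)\le3nt_0^2$. Comparing with the distribution $\nu/\|\nu\|_1$ gives $\gap(C)\le\log M_0$. Thus
\[\gap(C)\le\beta:=\min\{3nt_0^2,\log M_0\}=O(\log(1+n\epsilon/q)).\]
Let $E_\cP$ be the event that $a$ and $b$ lie in the same cell of $\cP=\cP_0$. By Proposition~\ref{prop:basic}, $W(E_\cP\mid\tau)\le\sum_CW(a\in C\mid\tau)\le\beta$.

Fix $\tau$ and a coordinate $i$. Let $z_{\cP,i}=\EE[f_i\mid\tau,E_\cP]$, taken to be $0$ if $E_\cP$ is conditionally null. Let $z_i$ be the least median of $z_{\cP,i}$ over the choice of $\cP$. Now fix also a value of $\sigma$ for which $Z=0$. With probability at least $\frac12$ over $\cP$, the number $z_i$ lies weakly between $f_i$ and $z_{\cP,i}$, and then $D(f_i\parallel z_i)\le D(f_i\parallel z_{\cP,i})$. With probability at least $\frac34$, the event $E_\cP$ holds. Therefore
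\[\one_{Z=0}\,D(f_i\parallel z_i)\le4\,\EE_\cP\big[\one_{E_\cP}D(f_i\parallel z_{\cP,i})\big].\]
Each $z_i$ is a function of $\tau$. Summing over $i$ and taking expectations, we conclude that
\[W(Z=0\mid\tau)\le\EE\Big[\one_{Z=0}\sum_iD(f_i\parallel z_i)\Big]\le4\,\EE_\cP[W(E_\cP\mid\tau)]\le4\beta.\]

\paragraph{The terms $Z=j\ge1$.}
Draw two independent copies of $\cP_{j-1}$, and color each of their cells red or blue by an independent fair coin. Let $R$ be the rectangle on which both cells containing $a$ are red and both cells containing $b$ are blue. Draw $\cP_j$, and let $E$ be the event that $R$ holds and $a,b$ lie in the same cell of $\cP_j$.

A given signal pair belongs to $E$ with probability $(1-s_j)s_{j-1}^2/16$ over these draws. When $Z=j$, this is more than $\frac1{400}$. Also, the average of $p:=\PP[E]$ over the draws is at most $\EE[s_{j-1}^2]/16\le q_j$.

Fix the draws. The event $E$ is the disjoint union of the rectangles $R_C=R\cap\{a\in C,b\in C\}$ over the cells $C$ of $\cP_j$. For one such cell, let $\Lambda(x)=\sum_ix_i\log(x_i/\nu_i)$. Since $\Lambda-G$ is linear, \eqref{eq:subs} for $R_C$ reads
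\[\EE[\one_{R_C}\Lambda(f)]\le\EE\Big[\one_{R_C}\Big(\Lambda(\EE[f\mid\sigma,R_C])+\Lambda(\EE[f\mid\tau,R_C])-\Lambda(\EE[f\mid R_C])\Big)\Big].\]
On $R_C$ we have $\PP[R_C\mid\sigma]=\PP[E\mid\sigma]$. So, coordinatewise,
\[\EE[f\mid\sigma,R_C]\le\frac a{\PP[E\mid\sigma]}\le\frac\nu{\PP[E\mid\sigma]},\]
and hence $\Lambda(\EE[f\mid\sigma,R_C])\le-\log\PP[E\mid\sigma]$. The same holds for $\tau$. Moreover, $\Lambda\ge-\log M_j$ on $\Delta_n$, because KL divergence is nonnegative and $\|\nu\|_1\le M_j$.

Let $\hat b$ be the distribution with $\hat b_i=2(b_i+t_j^2)/M_j$. It depends only on $\tau$ and $j$. By \eqref{eq:envelope}, $\hat b\ge\nu/M_j$ on $R_C$, so $\KL(f\parallel\hat b)\le\Lambda(f)+\log M_j$ there. Summing over $C$ and using the concavity of $-x\log x$ gives
\[\EE[\one_E\,\KL(f\parallel\hat b)]\le2p\log M_j-\EE[\one_E\log\PP[E\mid\sigma]]-\EE[\one_E\log\PP[E\mid\tau]]\le2p\log(M_j/p).\]
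The right side is concave in $p$ and increasing on $[0,q_j]$. Averaging over the draws therefore yields
\[W(Z=j\mid\tau)\le\EE[\one_{Z=j}\,\KL(f\parallel\hat b)]\le800\,q_j\log(M_j/q_j).\]
Since $M_j\le4^jM_0$, these terms sum to $O(q\log(M_0/q))=O(\log(1+n\epsilon/q)+q\log(1/q))$. Substituting the three bounds into \eqref{eq:chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Partition $K$ by a grid of side $\delta$. Let $C_k$ be the union of the $k$-th cell and all cells whose grid cubes touch its cube. Let $B$ be the event that the cubes of $a$ and $b$ do not touch. On $B$ we have $|a-b|\ge\delta$, so $\JB(a,b)\ge\beta(\delta)>0$ by compactness and strict convexity. Hence $\PP[B]\le\epsilon/\beta(\delta)$.

Let $\omega$ be the modulus of continuity of $G$. As in \eqref{eq:cover},
\[W(B^c\mid\tau)\le3^d\max_k\gap(C_k)\le3^d\,\omega(3\delta\sqrt d).\]
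Put $p=\PP[B\mid\tau]$. Since $|\EE[f\mid\tau,B^c]-b|\le p\diam K$ on $B^c$,
\[W(\Omega\mid\tau)-W(B^c\mid\tau)\le\EE\big[2p\max|G|+\omega(p\diam K)\big].\]
For fixed $\delta$ we have $\EE p\le\epsilon/\beta(\delta)$, so by Markov's inequality this tends to $0$ with $\epsilon$, uniformly over information structures. Now let $\delta\to0$.

(ii) Choose $\epsilon_k$ strictly decreasing to $0$ such that $r(\epsilon)\le4^{-(k+1)}/8$ for all $\epsilon\le\epsilon_k$. We take $G'$ continuous and strictly increasing, with $G'(0)=0$ and $G'(2^{-k})=2^{-k}$ for $k\ge0$. Its shape on each interval $I_k=[2^{-k},2^{1-k}]$, $k\ge1$, can be chosen separately.

As $G'$ on $I_k$ approaches a step function that jumps at the midpoint, the value of $\JB$ between the midpoint and either endpoint tends to $0$. The value between the two endpoints tends to $4^{-k}/4$. Choose $G'$ so that the former values are at most $\epsilon_k$ and the latter is at least $4^{-k}/8$.

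Let $Y$ be a uniformly random endpoint of $I_k$, let $\sigma=Y$, and let $\tau$ be constant. There is only one column, so rectangle substitutes holds. The experts $\epsilon_k$-agree, and Bob's error is at least $4^{-k}/8$. So for $\epsilon_{k+1}\le\epsilon\le\epsilon_k$ we have $A(\epsilon)\ge A(\epsilon_{k+1})\ge4^{-(k+1)}/8\ge r(\epsilon)$.
\end{proof}

\end{document}
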